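\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\data}{\texttt{data}}

\title[Potential estimates beyond doubling growth]{Wolff and Riesz potential estimates for measure data systems beyond doubling growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

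\begin{abstract}
We develop a pointwise potential theory for Uhlenbeck systems with measure data and with no upper bound on the growth of the operator. Assuming a lower growth condition alone, we construct solutions and bound them by a generalized Wolff potential. For H\"older coefficients, and under a regularity condition that still allows arbitrarily fast growth, we bound the gradient by the linear Riesz potential. The constants involve neither a doubling constant nor a bound on the ellipticity ratio, so exponential and iterated exponential systems are covered. The consequences include a Lipschitz estimate for homogeneous systems and a nonlinear Stein theorem, both free of upper growth assumptions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Ural'tseva \cite{Ur} and Uhlenbeck \cite{Uh} it has been known that systems whose nonlinearity depends only on the length of the gradient are far more regular than general ones. We study such systems with a vector-valued measure on the right-hand side,
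\begin{equation}\label{eq}
-\dv\Big(a(x)\frac{g(|Du|)}{|Du|}Du\Big)=\mu\qquad\text{in }\Omega\subset\R^n .
\end{equation}
Our purpose is to show that their potential theory needs no restriction on how fast $g$ grows.

For the scalar $p$-Laplacian, Kilpel\"ainen and Mal\'y \cite{KiMa} bounded solutions by the Wolff potential. Gradient bounds by the Riesz potential came later \cite{Min,KM13,DZ}. Versions with Orlicz growth are in \cite{Maly,CGZ,Ba}, and double phase equations are treated in \cite{Ba2}. Kuusi and Mingione \cite{KM18} obtained both estimates for the degenerate $p$-Laplace system; see \cite{CS} for data in divergence form. Chlebicka, Youn and Zatorska-Goldstein \cite{CYZ}, whose paper is our starting point, proved the Wolff estimate for \eqref{eq} with continuous $a$ and superquadratic doubling growth. The corresponding gradient estimate, for constant $a$, is due to Chlebicka, Kim and Weidner \cite{CKW}.

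All these results rely on the doubling condition. Energy minimizers, in contrast, can be Lipschitz continuous under exponential or faster growth. This was shown by Marcellini \cite{Mar} and Marcellini and Papi \cite{MP}, and for sufficiently integrable data by Beck and Mingione \cite{BM} and De Filippis and Mingione \cite{DM}, under assumptions controlling the ellipticity ratio. Ok \cite{Ok} recently dispensed with such control for homogeneous systems, while keeping the doubling condition. It is pointed out in \cite{CKW} that potential estimates with measure data were not known under general growth.

We supply these estimates. The principal one reads
\begin{equation}\label{intro}
|Du(x_0)|\le C\,g^{-1}\Big(\int_0^R\frac{|\mu|(B_r(x_0))}{r^{n-1}}\frac{dr}r+\fint_{B_R(x_0)}g(|Du|)\,dx\Big).
\end{equation}
It holds, for example, for $g(t)=e^t-1$ and all its iterates, and for $g(t)=t^{p-1}$ with one constant for all $p\ge p_0>1$. For $a\equiv1$ the radial solution with a Dirac datum has $|Du|=g^{-1}(c|x|^{1-n})$, so \eqref{intro} is sharp up to the value of $C$. The position of $C$ matters: for exponential growth it cannot be moved inside $g^{-1}$ (Example~\ref{ex}).

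The overall plan follows \cite{KM18}. We approximate by solutions of the homogeneous system, and then distinguish a degenerate and a nondegenerate regime. Without doubling, the energy no longer controls the flux, and the compactness arguments of \cite{KM18,CYZ} do not give uniform constants. Three arguments take their place.

First, we show that a truncation of $u$ is an almost minimizer, with a deficit linear in $|\mu|$. This yields a quantitative harmonic approximation. Second, we bound the gradient of a homogeneous solution by a De Giorgi iteration whose gain comes from testing with the difference between the solution and its mollification. Third, we use ellipticity near only one value of $|Du|$. This value can be chosen so that the ellipticity ratio is at most of order $\Lambda$, while the relative size of the data is $\exp(-\Lambda^{0.9})$. The losses in the iteration are smaller than that, because the logarithm of the Harnack constant grows only like $\sqrt\Lambda$, a fact that goes back to Bombieri and Giusti \cite{BoGi} and Moser \cite{Mo}.

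Section~\ref{s2} states the results. Section~\ref{s3} collects the tools, including the gradient bound for homogeneous systems. Section~\ref{s4} contains the harmonic approximation. The Wolff and Riesz estimates are proved in Sections~\ref{s5} and~\ref{s6}, and existence in the Appendix.

\section{Main results and their consequences}\label{s2}

\subsection{The statement of the problem}
Let $\Omega\subset\R^n$ be open and bounded, $n\ge2$, and let $\mu$ be a finite $\R^m$-valued Radon measure on $\Omega$. Matrices carry the Frobenius product `$:$' and the associated norm. We put
\[
G(t)=\int_0^tg(\tau)\,d\tau,\qquad A(\xi)=g(|\xi|)\frac{\xi}{|\xi|},\qquad T_k(z)=\min\Big\{1,\frac k{|z|}\Big\}z .
\]

\noindent\underline{\it Assumption {\bf (A)}.} The function $g$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and
\[
t\mapsto t^{-\delta}g(t)\quad\text{is nondecreasing for some }\delta\in(0,1].
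\]
The coefficient satisfies $0<c_a\le a\le C_a$ and has a nondecreasing modulus of continuity $\omega_a$. We write $\data=(n,m,\delta,c_a,C_a)$.

\smallskip
\noindent\underline{\it Assumption {\bf (B)}.} We have $g\in C^2((0,\infty))$, and there are $L\ge1$ and $\alpha\in(0,1]$ such that $\kappa(t):=tg'(t)/g(t)$ and $\omega_a$ satisfy
\[
|t\kappa'(t)|\le L(1+\kappa(t))^L,\qquad \omega_a(r)\le Lr^\alpha .
\]

Assumption (A) is in force throughout, and (B) is used only where stated. Condition (B) does not limit the growth of $g$. Indeed, its first inequality holds whenever $1/\kappa$ is a Lipschitz function of $\log t$, and such a function may tend to zero arbitrarily fast. The admissible functions $g$ include all positive powers, $e^t-1$, and the functions of \cite{CKW}, and they are closed under products and compositions. Nearly linear growth is excluded by (A) and is not addressed here.

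The potentials we use are
\[
\cI_1^\mu(x_0,R)=\int_0^R\frac{|\mu|(B_r(x_0))}{r^{n-1}}\frac{dr}r,\qquad
\cW_G^\mu(x_0,R)=\int_0^Rg^{-1}\Big(\frac{|\mu|(B_r(x_0))}{r^{n-1}}\Big)dr .
\]

\noindent\underline{\it Solutions.} A \emph{weak solution} is a distributional solution $u\in W^{1,1}_{\rm loc}(\Omega,\R^m)$ of \eqref{eq} with $|Du|\,g(|Du|)\in L^1_{\rm loc}$. For general measures we use solutions obtained as limits of approximations, in the spirit of \cite{BG}. Let $u$ be measurable, with $T_k(u)\in W^{1,1}_{\rm loc}$ for all $k$, and define $Du=DT_k(u)$ on $\{|u|<k\}$. We call $u$ a \emph{SOLA} if there are weak solutions $u_j$, with data $\mu_j\rightharpoonup\mu$, such that
\[
u_j\to u\ \text{ a.e.},\qquad A(Du_j)\to A(Du)\ \text{ in }L^1_{\rm loc},\qquad \limsup_j|\mu_j|(\overline B)\le|\mu|(\overline B)
\]
for all balls $B\Subset\Omega$. Every weak solution is a SOLA, and every SOLA solves \eqref{eq} in the sense of distributions.

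\begin{prop}[Existence]\label{exist}
For every $\mu$ there is a SOLA with $T_k(u)\in W_0^{1,1+\delta}(\Omega,\R^m)$ for all $k>0$.
\end{prop}

For doubling growth, existence was proved in \cite{DHM,CYZ2}.

\subsection{Main results}

\begin{theo}[Pointwise Riesz potential estimate]\label{riesz}
Assume {\rm(A)} and {\rm(B)}. Let $u$ be a SOLA and let $B_R(x_0)\Subset\Omega$ with $R\le1$. There is $C=C(\data,L,\alpha)$ such that for all $0<\rho\le R$
\[
g^{-1}\Big(\fint_{B_\rho(x_0)}g(|Du|)\,dx\Big)\le C\,g^{-1}\Big(\cI_1^\mu(x_0,R)+\fint_{B_R(x_0)}g(|Du|)\,dx\Big).
\]
In particular, \eqref{intro} holds at every Lebesgue point of $g(|Du|)$.
\end{theo}

For small $\delta$ a SOLA need not be integrable, so we use medians. By $\med_Bu$ we denote any vector whose coordinates are medians of the coordinates of $u$ on $B$.

\begin{theo}[Pointwise Wolff potential estimate]\label{wolff}
Assume {\rm(A)}. There are $R_0=R_0(\data,\omega_a)>0$ and $C=C(\data)$ with the following property. Let $u$ be a SOLA, let $B_R(x_0)\Subset\Omega$ with $R\le R_0$, and let $\cW^\mu_G(x_0,R)<\infty$. Then $u$ has an approximate limit $u(x_0)$ at $x_0$, and
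\[
|u(x_0)-\med_{B_{R/4}(x_0)}u|\le C\,\cW_G^\mu(x_0,R)+CR\,g^{-1}\Big(\fint_{B_R(x_0)}g(|Du|)\,dx\Big).
\]
\end{theo}

For doubling $g$ the last term can be replaced by the mean oscillation of $u$, as in \cite{CYZ}; see Remark~\ref{doubling}. The next result removes, for continuous $g$, the upper growth index from the Lipschitz theorem of \cite{Ok}.

\begin{theo}[Lipschitz estimate]\label{lip}
Assume {\rm(A)} with $a\equiv1$. If $u$ is a weak solution with $\mu=0$ and $B_R\Subset\Omega$, then
\[
\|Du\|_{L^\infty(B_{R/4})}\le C(n,m,\delta)\,g^{-1}\Big(\fint_{B_R}g(|Du|)\,dx\Big).
\]
\end{theo}

\subsection{Local behaviour of very weak solutions}

\begin{theo}[Continuity criteria]\label{cont}
Let $u$ be a SOLA.

{\rm(i)} If $\cW_G^\mu(\cdot,r)\to0$ locally uniformly as $r\to0$, then $u$ is continuous.

{\rm(ii)} If {\rm(B)} holds and $\cI_1^\mu(\cdot,r)\to0$ locally uniformly as $r\to0$, then $u\in C^1(\Omega)$.
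\end{theo}

Theorems~\ref{riesz} and~\ref{cont}, combined with the classical mapping properties of Riesz potentials, give the following corollary. Its last assertion is the nonlinear Stein theorem.

\begin{coro}
Assume {\rm(A)} and {\rm(B)}, let $u$ be a SOLA, and let $C$ be as in Theorem~\ref{riesz}. Then $g(|Du|/C)\in L^{n/(n-1),\infty}_{\rm loc}$. If $\mu\in L^q_{\rm loc}$ with $1<q<n$, then $g(|Du|/C)\in L^{nq/(n-q)}_{\rm loc}$. If $\mu$ belongs locally to the Lorentz space $L^{n,1}$, then $u\in C^1(\Omega)$.
\end{coro}

\begin{ex}\label{ex}
For $g(t)=e^t-1$ no constant $C$ makes the estimate
\[
g(|Du(0)|)\le C\Big(\cI_1^\mu(0,1)+\fint_{B_1}g(|Du|)\,dx\Big)
\]
true, even for $m=1$ and $a\equiv1$. Take $\phi\in C_c^\infty(B_1)$ with $\partial_n\phi(0)=T$, set $u=\lambda x_n+\phi(\sqrt\lambda\,x',x_n)$, and define $\mu$ by \eqref{eq}. As a function of $(\sqrt\lambda\,x',x_n)$, the difference $|Du|-\lambda$ stays bounded in $C^1$ when $\lambda\to\infty$. In the same sense the first $n-1$ components of $A(Du)$ are $O(e^\lambda/\sqrt\lambda)$ and the last one is $O(e^\lambda)$. Hence $|\mu|\le C_\phi e^\lambda1_{\{|x'|<\lambda^{-1/2}\}}$, and the bracket above equals $(1+o(1))e^\lambda$. On the other hand $g(|Du(0)|)\ge e^{\lambda+T}-1$, and $T$ is arbitrary.
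\end{ex}

\section{Preliminaries}\label{s3}

\subsection{Notation and basic inequalities}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\data$. We put $n'=n/(n-1)$ and $\gamma=\delta/(1+\delta)$, write $(w)_B$ for averages, and usually omit $dx$. For the solution under consideration and concentric balls $B_r$ we write
\[
f=|Du|,\qquad\sigma=A(Du),\qquad s=|\sigma|=g(f),\qquad\cD(r)=r^{1-n}|\mu|(\overline{B_r}).
\]
By (A), for $\theta\ge1$,
\begin{equation}\label{growth}
g(\theta t)\ge\theta^\delta g(t),\qquad G(\theta t)\ge\theta^{1+\delta}G(t),\qquad g^{-1}(\theta t)\le\theta^{1/\delta}g^{-1}(t).
\end{equation}
Since $g$ is increasing, for every $t>0$ we also have
\begin{equation}\label{young}
G(f)\le fs,\qquad ts\le fs+G(t),\qquad f\le t+\frac{fs}{g(t)}.
\end{equation}
We measure the distance between gradients by
\[
\cB(\xi,\zeta)=G(|\zeta|)-G(|\xi|)-A(\xi):(\zeta-\xi)\ \ge\ \int_{|\xi|}^{|\zeta|}\big(g(t)-g(|\xi|)\big)dt\ \ge0 .
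\]
In particular, for $l,d>0$,
\begin{align}
\cB(\xi,\zeta)&\ge d\,\big(g(|\xi|)-g(l+d)\big)_+&&\text{if }|\zeta|\le l,\label{B1}\\
\cB(\xi,\zeta)&\ge d\,\big(g(l+d)-g(l)\big)&&\text{if }|\xi|\le l\text{ and }|\zeta|\ge l+2d.\label{B2}
\end{align}

To \emph{rescale $B_r(x_0)$ at level $\lambda>0$} means to replace $u$ by $u(x_0+r\,\cdot)/(\lambda r)$ and $g$ by $g(\lambda\,\cdot)/g(\lambda)$. The new function $g$ has $g(1)=1$ and the same $\delta$ and $L$. The quantities $\cD(\rho)$ and $\omega_a(\rho)$ become $\cD(r\rho)/g(\lambda)$ and $\omega_a(r\rho)$. A weak solution of \eqref{eq} ``in $B_1$'' is understood to be defined near $\overline{B_1}$.

\subsection{Test functions}
Let $u$ be a weak solution. Suppose that $\vp\in W^{1,1}\cap L^\infty$ has compact support in an open set $U\subset\Omega$, and that $G(|D\vp|/N)\in L^1$ for some $N$. Then
\begin{equation}\label{test}
\Big|\int a\,\sigma:D\vp\Big|\le\|\vp\|_\infty\,|\mu|(U).
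\end{equation}
Indeed, this holds for the mollifications $\vp_\ve$, and $s|D\vp_\ve|$ is equi-integrable by \eqref{young} and Jensen's inequality.

As in \cite{DHM}, we use radial truncations. If $\theta$ is Lipschitz and nondecreasing with $\theta(0)=0$, the derivative of $z\mapsto\theta(|z|)z/|z|$ is symmetric, with nonnegative eigenvalues $\theta'(|z|)$ and $\theta(|z|)/|z|$. Compose this map with $u-b$, where $b\in\R^m$, multiply by a cutoff function, and apply \eqref{test} in $B_1$. The choices $\theta(t)=\min\{t,K\}$ and $\theta(t)=\min\{(t-k)_+,K-k\}$ give, for $\rho<r\le1$ and $k,h>0$,
\begin{align}
\int_{B_\rho\cap\{|u-b|<K\}}fs&\le CK\Big(\cD(1)+\frac1{r-\rho}\int_{B_r}s\Big),\label{E1}\\
\int_{B_\rho\cap\{k+h<|u-b|<K\}}fs&\le CK\frac{k+h}h\Big(\cD(1)+\frac1{r-\rho}\int_{B_r\cap\{|u-b|>k\}}s\Big).\label{E2}
\end{align}

\subsection{Auxiliary results}
The first lemma is a Poincar\'e inequality for maps of which only truncations are controlled.

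\begin{lem}\label{centre}
There is $\phi_0=\phi_0(n,m)>0$ with the following property. Let $B=B_{3/4}$, $z\in W^{1,1}(B,\R^m)$ and $k_0>0$, and suppose that
\[
\int_{\{|z-b|<k\}}|Dz|\le k\phi(k)\quad\text{and}\quad\phi(k)\le\phi_0\qquad\text{for all }b\in\R^m,\ k\ge k_0 .
\]
Then there is $b$ such that $|\{|z-b|\ge k\}|\le C\phi(k)^{n'}$ for all $k\ge2k_0$.
\end{lem}

\begin{proof}
The Sobolev--Poincar\'e inequality for $\min\{(|z-b|-k/2)_+,k/2\}$ gives
\begin{equation}\label{min}
\min\big\{|\{|z-b|\le k/2\}|,\,|\{|z-b|\ge k\}|\big\}\le C\phi(k)^{n'}\qquad(k\ge k_0).
\end{equation}
Let $N$ balls of radius $1/4$ cover the unit ball of $\R^m$, and choose $\phi_0$ with $C\phi_0^{n'}<|B|/(2N)$. Call $k$ good if $|\{|z-b|\le k\}|\ge|B|/2$ for some $b$. All large $k$ are good. If $k\ge k_0$ and $2k$ is good, then $|\{|z-b'|\le k/2\}|\ge|B|/(2N)$ for some $b'$, so $k$ is good by \eqref{min}. Hence $k_0$ is good. Now apply \eqref{min} with the corresponding $b$.
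\end{proof}

The next lemma shows that the flux cannot concentrate on small superlevel sets, whatever the growth of $g$. It adapts the isoperimetric method of Talenti \cite{Ta}.

\begin{lem}\label{tail}
Let $g(1)=1$, let $B$ be a ball, and let $z\in W^{1,1}(B,\R^m)$ satisfy $|Dz|\le f+2$. Let $0<h\le k$ and $M,V,\beta>0$, and suppose that for all $K\ge k$
\[
\int_{\{k<|z|<K,\ f>3\}}fs\le MK,\qquad|\{|z|>K\}|\le V(k/K)^\beta .
\]
If $V\le c(n)\min\{h^n,|B|\}$, then
\[
\int_{\{|z|\ge k+h\}}(1+s)\le C(n,\beta)\,M\,\frac kh\,V^{1/n}.
\]
\end{lem}

\begin{proof}
Put $\mathsf v(\tau)=|\{|z|\ge\tau\}|$ and $t=c_0hV^{-1/n}$. Here $c_0(n)$ is small, and $c(n)$ is then chosen so that $t\ge3$ and $V\le|B|/2$. We may assume that $\mathsf v(k+h)>0$. Since $|\{\mathsf v(|z|)\le y\}|\le y$ for all $y$, we have $\int_{\{|z|>k\}}\mathsf v(|z|)^{-1/n'}\le nV^{1/n}$. Use the relative isoperimetric inequality and the coarea formula, and separate the sets $\{f\le t\}$ and $\{f>t\}$:
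\[
h\le C\int_{\{k<|z|<k+h\}}\frac{|Dz|}{\mathsf v(|z|)^{1/n'}}\le CtV^{1/n}+\frac{CMk}{g(t)\,\mathsf v(k+h)^{1/n'}} .
\]
The first term on the right is at most $h/2$. Therefore $g(t)\mathsf v(k+h)\le CM(k/h)V^{1/n}$, and
\[
\int_{\{k+h\le|z|<4k\}}(1+s)\le2g(t)\,\mathsf v(k+h)+\frac{4Mk}t\le CM\frac khV^{1/n}.
\]
Repeat this with $(2^ik,2^ik,2^{-i\beta}V)$ in place of $(k,h,V)$ for $i\ge1$, and sum.
\end{proof}

We need a weak Harnack inequality with the dependence on ellipticity found in \cite{BoGi,Mo}.

\begin{lem}\label{harnack}
Let $\mathbb M$ be a measurable symmetric matrix field with $I\le\mathbb M\le\Lambda I$. Let $W\in W^{1,2}_{\rm loc}(B_2)$ satisfy $\inf W>0$ and $\dv(\mathbb MDW)\le0$. Then, with $C=C(n)$,
\[
\big|B_1\cap\{W>e^t\inf\nolimits_{B_1}W\}\big|\le C\exp\big(-t/(C\sqrt\Lambda)\big)\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Let $U=-\Lambda^{-1/2}\log W$. Testing with $\eta^2(W^{-1}-e^{k\sqrt\Lambda})_+$ and using the Cauchy--Schwarz inequality for $\mathbb M$, we get
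\[
\int_{\{U>k\}}\eta^2|DU|^2\le4\int_{\{U>k\}}|D\eta|^2\qquad(-\infty\le k<\infty).
\]
For $k=-\infty$, the Poincar\'e and John--Nirenberg inequalities give $|B_{3/2}\cap\{|U-\bar U|>t\}|\le Ce^{-t/C}$, where $\bar U=(U)_{B_{3/2}}$. For finite $k<k'$ and $1\le\rho<r\le3/2$, Sobolev's inequality gives
\[
|B_\rho\cap\{U>k'\}|^{1/n'}\le\frac{C\,|B_r\cap\{U>k\}|}{(k'-k)(r-\rho)}
\]
as soon as $|B_r\cap\{U>k\}|\le|B_1|/2$. De Giorgi's iteration then yields $\sup_{B_1}U\le\bar U+C$. The two bounds together prove the claim.
\end{proof}

\subsection{Properties of $A$-harmonic maps}
Call $g$ \emph{regular} if, in addition to (A), the function $t^{-\delta}g(t)$ is smooth and is constant near $0$ and near $\infty$. A map $v\in W^{1,1+\delta}$ with $\dv A(Dv)=0$ is called $A$-harmonic. For regular $g$ such a map is locally $C^{1,\beta}$ for some $\beta>0$ by \cite{DSV}, and hence smooth where $Dv\neq0$. We use this fact only qualitatively.

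Every $g$ satisfying (A) has regular approximations. Freeze $t^{-\delta}g(t)$ outside $[1/j,j]$, mollify it in the variable $\log t$ using only values to the left, and multiply by $t^\delta$. The resulting functions $g_j$ satisfy (A) with the same $\delta$, and
\begin{equation}\label{gj}
g_j\to g\ \text{ locally uniformly on }[0,\infty),\qquad G_j\le G+g(1/j)/j.
\end{equation}
Under (B) they also converge in $C^1_{\rm loc}((0,\infty))$. We write $A_j$ for the associated vector fields.

Let $g$ be regular and $v$ be $A$-harmonic. In this subsection $f,s,\sigma$ refer to $v$. On $\{f>0\}$ put $\nu=Dv/f$, $Q_{ik}=\nu_i\cdot\nu_k$ and $J_i=\sum_kD_k\sigma_i\cdot D_kv$. Then $0\le Q\le I$. Differentiating $\sigma=(s/f)Dv=s\nu$, and using $\dv\sigma=0$ and $|\nu|=1$, we find
\begin{equation}\label{bochner}
\begin{gathered}
J=s(I-Q)Df+fQ\,Ds=s\big(I+(\kappa(f)-1)Q\big)Df,\\
\dv J=Df\cdot Ds+fs|D\nu|^2\ge0 .
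\end{gathered}
\end{equation}

\begin{prop}\label{flat}
There are $c,N>0$, depending only on $n,m,\delta$, with the following property. Let $g$ be regular and let $v$ be $A$-harmonic in $B_r$. Let $0<2h\le r\le1$, $k>0$ and $E\ge1$. Suppose that $\int_{B_r}fs\le Ekg(k)$ and that some Lipschitz map $\psi$ satisfies
\[
|D\psi|\le k,\qquad|v-\psi|\le ckh^N/E\qquad\text{in }B_r .
\]
Then $|Dv|\le(1+h)k$ in $B_{r-h}$.
\end{prop}

\begin{proof}
We may assume that $k=1=g(1)$.

\textbf{Step 1. Caccioppoli inequality.} A related inequality for $\nu$ appears in \cite{Ok}. Let $\phi$ be locally Lipschitz, nondecreasing and zero on $[0,1]$, and let $0\le\eta\le1$ be a cutoff function. Since $J\cdot Df\ge\delta s|Df|^2$, testing \eqref{bochner} with $\phi(f)\eta^2$ gives
\[
\int\big(\delta\phi'(f)s|Df|^2+\phi(f)fs|D\nu|^2\big)\eta^2\le-\int\phi(f)J\cdot D\eta^2 .
\]
We have $\phi(f)J=(I-Q)D[\Phi_1(f)]+QD[\Phi_2(f)]$, where $\Phi_1(t)=\int_0^t\phi g\,d\tau$ and $\Phi_2(t)=\int_0^t\phi\,\tau g'\,d\tau$. Both functions are at most $\phi(t)tg(t)$. After an integration by parts, the right-hand side is thus bounded by $C\int\phi(f)fs\,(|D^2\eta^2|+\eta|D\eta||D\nu|)$. Absorbing the term with $D\nu$, we obtain
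\begin{equation}\label{cacc}
\int\phi'(f)s|Df|^2\eta^2\le C\int\phi(f)fs\,\big(|D\eta|^2+|D^2\eta|\big).
\end{equation}

\textbf{Step 2. Comparison with Lipschitz maps.} Put $Z_q(l,\rho)=\int_{B_\rho\cap\{f>l\}}f^qs$. Let $1\le l\le2$, $0<d<\rho\le r$ and $1\le q\le n+1$. We claim that if $|Dw|\le l$ and $|v-w|\le\zeta$ in $B_\rho$, then
\begin{equation}\label{gain}
Z_{q+1/2}(l+d,\rho-d)\le C\zeta d^{-3}Z_q(l,\rho).
\end{equation}
Let $\chi$ rise linearly from $0$ to $1$ on $[l+d/2,l+d]$ and be constant on either side. Let $\eta$ be a cutoff between $B_{\rho-d}$ and $B_{\rho-d/2}$, and test the system with $\eta\chi(f)f^{q-1/2}(v-w)$. Where $\chi(f)>0$ we have $\sigma:D(v-w)\ge s(f-l)\ge d\,fs/5$. Hence
\[
d\,Z_{q+1/2}(l+d,\rho-d)\le\frac{C\zeta}d\Big(Z_q(l,\rho)+\int_{B_{\rho-d/2}\cap\{f>l\}}f^{q-3/2}s|Df|\Big).
\]
Apply \eqref{cacc} with $\phi(t)=\int_l^{\max\{t,l\}}\tau^{q-3}d\tau\le t^{q-1}$. Together with the Cauchy--Schwarz inequality, it bounds the last integral by $Cd^{-1}Z_q(l,\rho)$. This proves \eqref{gain}.

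\textbf{Step 3. Iteration.} Put
\[
l_i=1+h-2^{-i-1}h,\quad\rho_i=r-h+2^{-i-1}h,\quad d_i=2^{-i-3}h,\quad Y_i=Z_{n+1}(l_i,\rho_i).
\]
Applying \eqref{gain} $2n$ times with $w=\psi$ and $d=h/(4n)$, we get $Y_0\le Cch^{N-6n}$.

On $\{f>l_i\}$ we have $f,s\ge1$. So $\int_{B_{\rho_i}}(f-l_i)_+\le Y_i$ and $\int_{B_{\rho_i}}f^{n+1}\le C+Y_i$. Suppose that $0<C_1Y_i\le d_i^{n+1}$, with $C_1(n)$ large, and let $w$ be the mollification of $v$ at radius $\ell=(C_1Y_i/d_i)^{1/n}\le d_i$. In $B_{\rho_i-d_i}$ we then have $|Dw|\le l_i+d_i$ and, by Morrey's inequality, $|v-w|\le C\ell^{1/(n+1)}$. Thus \eqref{gain} gives
\[
Y_{i+1}\le Cd_i^{-4}Y_i^{1+\beta},\qquad\beta=\frac1{n(n+1)} .
\]
Take $N=6n+4/\beta$ and $c$ small. By induction $Y_i\le16^{-i/\beta}Y_0$, and this bound also preserves the condition $C_1Y_i\le d_i^{n+1}$. Hence $Y_i\to0$, which is the assertion.
\end{proof}

\section{Measure data $A$-harmonic approximation}\label{s4}

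In this section $u$ is a weak solution in $B_1$, and
\begin{equation}\label{norm}
g(1)=1,\qquad\fint_{B_1}s\le2,\qquad\cD(1)+\omega_a(1)\le\ve\quad\text{for some }\ve\in(0,2].
\end{equation}

\begin{theo}\label{approx}
There are $M=M(\data)\ge1$, a set $\mathcal E\subset B_{1/2}$ and, along a subsequence, $A_j$-harmonic maps $v_j\rightharpoonup v$ in $W^{1,1+\delta}(B_{1/2})$ such that
\begin{gather}
\int_{B_{1/2}}|Dv_j|\,g_j(|Dv_j|)\le M,\qquad|Dv_j|\le M\ \text{ in }B_{3/8},\label{vj}\\
\int_{\mathcal E}(1+s)+\int_{B_{1/2}\setminus\mathcal E}\cB(Du,Dv)\le C\ve.\label{close}
\end{gather}
Moreover, there is $b\in\R^m$ with
\begin{equation}\label{osc}
|B_{3/4}\cap\{|u-b|>k\}|\le Ck^{-\gamma}\qquad\text{for all }k>0.
\end{equation}
\end{theo}

\begin{proof}
\textbf{Step 1. Oscillation.} For $k\ge1$ and every $b$, estimate \eqref{E1} and \eqref{young} with $t=k^{1-\gamma}$ give $\int_{B_{3/4}\cap\{|u-b|<k\}}f\le Ck^{1-\gamma}$. Lemma~\ref{centre} yields \eqref{osc}. We assume from now on that $b=0$.

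\textbf{Step 2. Boundedness up to the mass of $\mu$.} We show that for some $K_0=K_0(\data)\ge1$
\begin{equation}\label{bdd}
\int_{B_{5/8}\cap\{|u|\ge2K_0\}}(1+s)\le\ve .
\end{equation}
Put $k_i=(2-2^{-i})K_0$, $r_i=(5+2^{-i})/8$ and $Y_i=\int_{B_{r_i}\cap\{|u|\ge k_i\}}(1+s)$. By \eqref{E1}, \eqref{osc} and Lemma~\ref{tail} with $k=h=K_0/2$, we have $Y_0\le CK_0^{-\gamma/n}$.

Suppose that $\ve\le Y_i\le8^{-2ni}Y_0$. We apply Lemma~\ref{tail} in $B_{r_{i+1}}$ with $h=2^{-i-2}K_0$ and $k=k_i+h$. By \eqref{E2}, its first hypothesis holds with the constant $C4^iY_i$. The second holds with $V=CY_i^{1/2}$ and $\beta=\gamma/2$, because the set in question has measure at most $\min\{Y_i,CK^{-\gamma}\}$. The smallness condition on $V$ holds for large $K_0$. We obtain
\[
Y_{i+1}\le C8^iY_i^{1+1/(2n)}\le CY_0^{1/(2n)}Y_i\le8^{-2n}Y_i
\]
if $K_0$ is large. So $Y_i\le\ve$ for some $i$, and \eqref{bdd} follows.

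\textbf{Step 3. Truncation.} Let $B=B_{1/2}$, $K=5K_0$ and $\mathcal E=B\cap\{|u|\ge K\}$. By \eqref{E2} and \eqref{bdd},
\begin{equation}\label{shell}
\int_{B\cap\{K\le|u|<K'\}}fs\le CK'\ve\qquad\text{for all }K'>K.
\end{equation}
Put $\tilde u=T_{2K}(u)$, $\chi=\min\{1,(2-|u|/K)_+\}$ and $\mathcal J=\int_BG(|D\tilde u|)$. On $\{2^iK\le|u|<2^{i+1}K\}$ we have $G(|D\tilde u|)\le C2^{-i(1+\delta)}fs$ by \eqref{growth}. Summing over $i\ge0$ with the help of \eqref{shell}, and using \eqref{E1}, we get
\begin{equation}\label{J}
\mathcal J\le\int_B\chi G(f)+C\ve,\qquad\int_B\chi fs+\mathcal J\le C.
\end{equation}

\textbf{Step 4. The comparison maps.} Let $\theta=1/(1+\ve)$, and let $v_j$ minimize $\int_BG_j(|Dw|)$ in $\theta\tilde u+W_0^{1,1+\delta}(B)$. The factor $\theta$ will provide the flux bound in Step~5. Comparison with $T_{2K}(v_j)$ shows that $|v_j|\le2K$. By \eqref{gj}, $\int_BG_j(|Dv_j|)\le\mathcal J+o(1)$, so a subsequence converges weakly to some $v$. We have
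\begin{equation}\label{lsc}
\int_BG(|Dv|)\le\liminf_j\int_BG_j(|Dv_j|)\le\mathcal J .
\end{equation}
To see this, note that $g_j\ge\min\{g,g(T)\}-o(1)$ uniformly for each $T$, use weak lower semicontinuity, and let $T\to\infty$.

Insert $\vp=\chi(\theta\tilde u-v)1_B$ in \eqref{test}. By \eqref{shell}, the term containing $D\chi$ is at most $C\ve$. By \eqref{young}, \eqref{J} and \eqref{lsc}, we have $\int_B\chi s(f+|Dv|)\le C$. So replacing $a$ by $a(0)$ and $\theta$ by $1$ costs at most $C\ve$, and
\[
\Big|\int_B\chi\,\sigma:(Du-Dv)\Big|\le C\ve .
\]
Together with \eqref{J} this gives
\begin{equation}\label{key}
0\le\int_B\chi\,\cB(Du,Dv)\le\int_BG(|Dv|)-\mathcal J+C\ve .
\end{equation}
Now \eqref{close} follows from \eqref{bdd}, \eqref{lsc} and \eqref{key}.

\textbf{Step 5. Bounds for $v_j$.} The system for $v_j$ gives $\int_BA_j(Dv_j):D\tilde u=(1+\ve)\int_BA_j(Dv_j):Dv_j$. By convexity, \eqref{lsc} and \eqref{key},
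\[
\ve\int_B|Dv_j|\,g_j(|Dv_j|)\le\int_BG_j(|D\tilde u|)-\int_BG_j(|Dv_j|)\le C\ve+o(1).
\]
This is the first bound in \eqref{vj} for large $j$. The second follows from Proposition~\ref{flat} with $\psi=0$, $h=1/8$, $E=1$ and $k=k(\data)$ large.
\end{proof}

\section{Proof of Wolff potential estimates}\label{s5}

\subsection{Comparison estimate}
For concentric balls put $\lambda(r)=g^{-1}\big(\fint_{B_r}s+\cD(r)\big)$.

\begin{lem}\label{comp}
Let $u$ be a SOLA, $B_r\Subset\Omega$ and $\omega_a(r)\le1$. Then
\begin{equation}\label{c1}
\fint_{B_{r/4}}\big(s-g(2M\lambda(r))\big)_+\le C\cD(r)+C\omega_a(r)g(\lambda(r)),
\end{equation}
and there is $b_r\in\R^m$ such that
\begin{equation}\label{c2}
|B_{3r/4}\cap\{|u-b_r|>kr\lambda(r)\}|\le Ck^{-\gamma}r^n\qquad\text{for all }k>0.
\end{equation}
\end{lem}

\begin{proof}
If $\lambda(r)=0$, then $u$ is constant in $B_r$ and there is nothing to prove. Otherwise, for a weak solution, rescale $B_r$ at level $\lambda(r)$ and apply Theorem~\ref{approx}. Then \eqref{c2} is \eqref{osc}. Estimate \eqref{c1} follows from \eqref{close} and \eqref{B1} with $l=d=M$, on taking the infimum over admissible $\ve$. For a SOLA, apply this to the approximating solutions. The corresponding numbers satisfy $\limsup_j\lambda_j(r)\le\lambda(r)$, and the corresponding vectors $b_r$ are bounded because $u_j\to u$ a.e. Both estimates therefore pass to the limit.
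\end{proof}

Theorem~\ref{lip} is the case $\mu=0$, $\omega_a=0$ of \eqref{c1}.

\subsection{Proofs of Theorems~\ref{wolff} and~\ref{cont}(i)}
Let $\tau\le1/4$, and choose $R_0$ so that $C\tau^{-n}\omega_a(R_0)\le1$, with $C\ge1$ from \eqref{c1}. For $r\le R_0$, that estimate gives
\[
g(\lambda(\tau r))\le2g(2M\lambda(r))+C\tau^{-n}\cD(r).
\]
By \eqref{growth} it follows that $\lambda(\tau r)\le C_*\lambda(r)+C(\tau)g^{-1}(\cD(r))$, where $C_*=2\cdot4^{1/\delta}M$ does not depend on $\tau$. Fix $\tau=1/(2C_*)$, and put $r_i=\tau^iR/2$ and $e_i=r_i\lambda(r_i)$. Then
\begin{equation}\label{rec}
e_{i+1}\le\frac12e_i+C\int_{r_i}^{2r_i}g^{-1}\Big(\frac{|\mu|(B_r)}{r^{n-1}}\Big)dr .
\end{equation}
Summing, and estimating $e_0$ by \eqref{growth}, we get
\[
\sum_ie_i\le C\,\cW_G^\mu(x_0,R)+CR\,g^{-1}\Big(\fint_{B_R}s\Big).
\]
By \eqref{c2} with a large fixed $k$, we have $|\med_{B_\rho}u-b_{r_i}|\le Ce_i$ whenever $r_{i+1}/2\le\rho\le r_i/2$. Hence $|b_{r_{i+1}}-b_{r_i}|\le C(e_i+e_{i+1})$, and $b_{r_i}$ converges. By \eqref{c2} its limit is the approximate limit $u(x_0)$, and
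\begin{equation}\label{tailsum}
|u(x_0)-b_{r_j}|\le C\sum_{i\ge j}e_i .
\end{equation}
The case $j=0$ proves Theorem~\ref{wolff}.

Under the hypothesis of Theorem~\ref{cont}(i), \eqref{rec} shows that the right-hand side of \eqref{tailsum} tends to zero locally uniformly in $x_0$. If $|x-y|\le r_j/4$, then \eqref{c2} at the centres $x$ and $y$ gives $|b_{r_j}(x)-b_{r_j}(y)|\le C(e_j(x)+e_j(y))$. Thus $u$ is continuous.\qed

\begin{rem}\label{doubling}
Suppose that $g$ is doubling. Let $u$ be a weak solution, normalized so that $g(1)=1$, $\fint_{B_1}|u-b|\le1$ and $\cD(1)\le1$. For $1/2\le\rho<r\le1$ and large $k$, estimate \eqref{E1} and Lemma~\ref{tail}, with $h=k$, $V=C/k$ and $\beta=1$, give
\[
\int_{B_\rho}s\le Cg(k^2)+Ck^{-1/n}\Big(1+\frac1{r-\rho}\int_{B_r}s\Big).
\]
Take $k=(C_1/(r-\rho))^n$ with $C_1$ large. Then $g(k^2)$ is bounded by a power of $C_1/(r-\rho)$, and the absorption lemma \cite[Lemma~6.1]{Gi} yields $\int_{B_{1/2}}s\le C$. Rescaling this, and applying Theorem~\ref{wolff} on $B_{R/4}$, we obtain the estimate of \cite{CYZ},
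\[
|u(x_0)-(u)_{B_R}|\le C\,\cW_G^\mu(x_0,R)+C\fint_{B_R}|u-(u)_{B_R}|,
\]
with $C$ depending also on the doubling constant. The same holds for SOLA whose approximations converge in $L^1_{\rm loc}$.

The flux term cannot be bounded by the size of $u$ uniformly in $g$. Indeed, $u=e^{x_1}(\cos\sqrt{p-1}\,x_2,\ \sin\sqrt{p-1}\,x_2)$ is $p$-harmonic and has $|Du|=\sqrt p\,|u|$.
\end{rem}

\section{Proof of Riesz potential estimates}\label{s6}

We now assume (B), and constants may depend also on $L$ and $\alpha$. In Sections~\ref{s61} and~\ref{s62}, $u$ is a weak solution in $B_1$ and
\begin{equation}\label{level}
g(1)=1,\qquad\kappa(1)\le\Lambda,\qquad\Lambda\ge\Lambda_0,
\end{equation}
where the constant $\Lambda_0\ge2$ will be enlarged finitely many times. We write $X\preceq Y$ if $X\le\Lambda^NY$ for some $N=N(\data,L,\alpha)$.

\subsection{Linearization}\label{s61}
Put $\vt=\Lambda^{-L-2}$. By (B), $\kappa\le2\Lambda$ and $1/2\le g\le2$ on $[1-4\vt,1+4\vt]$. Hence, for $||\xi|-1|\le4\vt$,
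\begin{equation}\label{ell}
\tfrac\delta4|\zeta|^2\le DA(\xi)\zeta:\zeta\le8\Lambda|\zeta|^2,\qquad|D^2A(\xi)|\preceq1 .
\end{equation}
Let $||P|-1|\le2\vt$ and $\mathcal V(\xi)=(A(\xi)-A(P)):(\xi-P)$. Monotonicity along the segment from $P$ to $\xi$, and the Cauchy--Schwarz inequality, give respectively
\[
\mathcal V(\xi)\ge c|\xi-P|\min\{|\xi-P|,\vt\},\qquad\mathcal V(\xi)\ge\big(g(|\xi|)-g(|P|)\big)\big(|\xi|-|P|\big).
\]
From these bounds and \eqref{growth} we deduce
\begin{gather}
\min\{|\xi-P|,\vt\}\le C|A(\xi)-A(P)|,\label{V1}\\
g(|\xi|)\le C|A(\xi)-A(P)|\quad\text{and}\quad|\xi|g(|\xi|)\le C\mathcal V(\xi)\qquad\text{if }|\xi|>3,\label{V2}\\
|A(\xi)-A(P)-DA(P)(\xi-P)|\preceq\mathcal V(\xi).\label{V3}
\end{gather}
For \eqref{V3}, use Taylor's formula if $|\xi-P|\le\vt$, and $1+|\xi|+g(|\xi|)\preceq\mathcal V(\xi)$ otherwise.

As in \cite{Ba2}, we measure the excess in terms of the flux.

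\begin{lem}\label{lin}
There is $\beta=\beta(n,\delta)>0$ with the following property. Suppose that $||P|-1|\le2\vt$ and
\[
\fint_{B_1}|\sigma-A(P)|+\cD(1)+\omega_a(1)^{1/2}\le X\le1 .
\]
Then for all $0<\tau\le1/4$
\[
\fint_{B_\tau}|\sigma-(\sigma)_{B_\tau}|\preceq\tau X+\tau^{-n}\big(\cD(1)+X^{1+\beta}\big).
\]
\end{lem}

\begin{proof}
Take $\beta=\gamma/(4n)$. We may assume that $X$ is positive and smaller than any fixed negative power of $\Lambda$, as otherwise the claim is trivial. For $b\in\R^m$ put
\[
z=u-Px-b,\qquad\sigma_0=A(P),\qquad H_k=\min\{1,k/|z|\}\,f\,1_{\{f>3\}} .
\]
By \eqref{V2}, $|\{f>3\}|\le CX$.

\textbf{Step 1. Energy on sublevel sets.} By \eqref{test}, and since $\int\sigma_0:D\vp=0$,
\[
\int a(\sigma-\sigma_0):D\vp\le X\|\vp\|_\infty+2X^2\|D\vp\|_1 .
\]
Take $\vp=\eta T_k(z)$ with a cutoff function $\eta$. On $\{|z|>k\}$ we have $D[T_k(z)]=S(Du-P)$, where $S$ is symmetric and $0\le S\le(k/|z|)I$. Since $\sigma:S\,Du\ge0$, treating $f\le3$ and $f>3$ separately gives
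\[
(\sigma-\sigma_0):D[T_k(z)]\ge-C(|\sigma-\sigma_0|+H_k)\qquad\text{on }\{|z|>k\}.
\]
Therefore
\begin{equation}\label{star}
\int_{\{|z|\le k\}}\eta\mathcal V(Du)\le CkX+CX^2\Big(1+\int\eta H_k\Big)+C\int_{\{|z|>k\}}\eta\big(|\sigma-\sigma_0|+H_k\big).
\end{equation}
Let $\eta=1$ on $B_{3/4}$, and set $\mathsf M=\sup_{k\ge1}k^{-1}\int_{\{|z|\le k,\,f>3\}}\eta fs$, which is finite. Since $f^{1+\delta}\le fs$ for $f>3$, summation over dyadic shells in $|z|$ gives $\int\eta H_k^{1+\delta}\le Ck\mathsf M$ for $k\ge1$. By H\"older's inequality, $\int\eta H_k\le C(k\mathsf M)^{1-\gamma}X^\gamma$. So \eqref{star} and \eqref{V2} yield $\mathsf M\le CX+C\mathsf M^{1-\gamma}X^\gamma$, that is, $\mathsf M\le CX$. For every $b$ and $k\ge1$ we have shown that
\begin{equation}\label{sub}
\int_{B_{3/4}\cap\{|z|\le k,\,f>3\}}fs\le CkX,\qquad\int_{B_{3/4}}H_k\le Ck^{1-\gamma}X,\qquad\int_{B_{3/4}}H_1^{1+\delta}\le CX .
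\end{equation}

\textbf{Step 2. Superlinear bounds.} By \eqref{V1}, $\int_{\{f\le3\}}|Dz|\preceq X$. Together with \eqref{sub}, this gives
\[
\frac1k\int_{B_{3/4}\cap\{|z|<k\}}|Dz|\preceq X\max\{k^{-1},k^{-\gamma}\}\qquad\text{for all }b\text{ and }k>0.
\]
Put $k_1=X^{1/(2n)}$. Lemma~\ref{centre} with $k_0=k_1/2$ provides $b$, fixed from now on, such that
\[
|B_{3/4}\cap\{|z|>K\}|\preceq(X/k_1)^{n'}(k_1/K)^\gamma\qquad\text{for }K\ge k_1 .
\]
Apply Lemma~\ref{tail} with $k=h=k_1$. By \eqref{sub} its first hypothesis holds with the constant $CX/k_1$. We get
\[
\int_{B_{3/4}\cap\{|z|\ge2k_1\}}(1+s)\preceq(X/k_1)^{n'}\le X^{1+1/(2n)} .
\]
By H\"older's inequality and \eqref{sub}, the integral of $H_1$ over the same set is $\preceq X^{1+2\beta}$. Now use \eqref{star} with $k=2k_1\le1$ and with $\eta$ a cutoff between $B_{1/2}$ and $B_{3/4}$. The result is
\begin{equation}\label{super}
\int_{B_{1/2}\cap\{|z|\le2k_1\}}\mathcal V(Du)+\int_{B_{1/2}\cap\{|z|>2k_1\}}(1+s+H_1)\preceq X^{1+2\beta}.
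\end{equation}

\textbf{Step 3. The linear system.} Put $\mathbb A=DA(P)$, $w=T_1(z)$ and
\[
\mathcal R=\Big(\frac a{a(0)}\sigma-\sigma_0-\mathbb ADw\Big)1_{B_{1/2}} .
\]
By \eqref{V3} and \eqref{super}, $\|\mathcal R\|_1\preceq X^{1+2\beta}$. On $B_{1/2}$ we have $\|Dw\|_1\preceq X$, $\|Dw\|_{1+\delta}\le C$, and
\[
-\dv(\mathbb ADw)=\mu/a(0)+\dv\mathcal R .
\]
Let $\Gamma$ be the fundamental matrix of this constant coefficient system. By \eqref{ell}, each derivative of the inverse symbol is $\preceq1$ on the unit sphere. Hence the constants in the kernel bounds for $\Gamma$, in the interior estimates, and in the weak $(1,1)$ bound of the Mikhlin--H\"ormander theorem are all $\preceq1$.

Write $w=w_0+w_1+w_2$, with $w_1=\Gamma*(1_{B_{1/2}}\mu)/a(0)$ and $w_2=\Gamma*\dv\mathcal R$. Let $q=1+\min\{\delta,1/n\}<n'$. On $B_{1/2}$ we have $\|Dw_1\|_q\preceq\cD(1)$ and $\|w_2\|_1\preceq\|\mathcal R\|_1$. The map $w_0$ solves the homogeneous system there, so
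\[
|Dw_0|+|D^2w_0|\preceq X\qquad\text{in }B_{1/4}.
\]
By subtraction, $\|Dw_2\|_{L^q(B_{1/4})}\preceq1$. The weak $(1,1)$ bound, applied to mollifications of $\mathcal R$, gives $|B_{1/4}\cap\{|Dw_2|>t\}|\preceq X^{1+2\beta}/t$. Integrate this over $X^2<t<X^{-2/(q-1)}$, and use the $L^q$ bound for larger $t$. We obtain
\[
\|Dw_2\|_{L^1(B_{1/4})}\preceq X^2+X^{1+2\beta}\log(1/X)\preceq X^{1+\beta}.
\]
It remains to average over $B_\tau$ the identity
\[
\sigma-\sigma_0-\mathbb ADw_0(0)=\Big(1-\frac a{a(0)}\Big)\sigma+\mathcal R+\mathbb A\big(Dw_0-Dw_0(0)+Dw_1+Dw_2\big).\qedhere
\]
\end{proof}

\subsection{Estimates on concentric balls}\label{s62}
Put
\[
h=\exp(-\Lambda^{0.6}),\qquad\ve_1=\exp(-\Lambda^{0.7}).
\]
For large $\Lambda_0$, the number $h$ is below any fixed negative power of $\Lambda$, and $\ve_1$ is below any fixed power of $h$. In this subsection we fix $0<\rho\le1$ and assume that
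\begin{equation}\label{small}
\sum_{i\ge0,\ 2^{-i}\ge\rho}\big(\cD(2^{-i})+\omega_a(2^{-i})^{1/2}\big)\le\ve_1^2 .
\end{equation}

\begin{lem}[Nondegenerate regime]\label{nondeg}
There is $N_1=N_1(\data,L,\alpha)$ such that, if $|P|=1$ and $\fint_{B_1}|\sigma-A(P)|\le\Lambda^{-N_1}$, then $\fint_{B_\rho}|\sigma-A(P)|\le1/\Lambda$.
\end{lem}

\begin{proof}
Let $\Lambda^N$ be the constant in Lemma~\ref{lin}, and let $\tau$ be a power of $1/2$ with $1/8\le\Lambda^N\tau\le1/4$. Put $S_0=A(P)$, $S_i=(\sigma)_{B_{\tau^i}}$ for $i\ge1$, and
\[
E_i=\fint_{B_{\tau^i}}|\sigma-S_i|,\qquad d_i=\cD(\tau^i)+\omega_a(\tau^i)^{1/2}.
\]
We consider only indices with $\tau^i\ge\rho$. Suppose that for all $i<j$
\begin{equation}\label{ind}
|A^{-1}(S_i)-P|\le\vt,\qquad\Lambda^N\tau^{-n}(E_i+d_i)^\beta\le1/4 .
\end{equation}
For these $i$, Lemma~\ref{lin} gives $E_{i+1}\le E_i/2+2\Lambda^N\tau^{-n}d_i$. Also $|S_{i+1}-S_i|\le\tau^{-n}E_i$. Summing, we obtain
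\[
\sum_{i\le j}E_i+|S_j-S_0|\preceq\Lambda^{-N_1}+\ve_1^2,
\]
with an implicit exponent independent of $j$ and $N_1$. If $N_1$, and then $\Lambda_0$, are large, this and \eqref{V1} give \eqref{ind} for $i=j$. So the induction closes. Finally, for $\tau^{j+1}<\rho\le\tau^j$ we have $\fint_{B_\rho}|\sigma-S_0|\le\tau^{-n}E_j+|S_j-S_0|\le1/\Lambda$.
\end{proof}

\begin{lem}[The alternative]\label{alt}
If $\fint_{B_1}(s-1)_+\le\ve_1$, then at least one of the following holds:
\begin{itemize}
\item[(I)] $\fint_{B_{1/16}}\big(s-g(1-h/2)\big)_+\le\ve_1\,g(1-h/2)$;
\item[(II)] $\fint_{B_{1/16}}|\sigma-A(P)|\le\Lambda^{-N_1}$ for some $P$ with $|P|=1$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem~\ref{approx} with $\ve=\ve_1^2$.

\textbf{Step 1. A precise gradient bound.} We have $|\{f>1+h\}|\le C\ve_1/h$. By \eqref{B2} and \eqref{close}, it follows that $|\{|Dv|>1+3h\}|\le C\ve_1/h^2$. Let $\psi$ be the mollification of $v$ at radius $\ve_1^{1/(2n)}$. Since $|Dv|\le M$ in $B_{3/8}$, we have in $B_{1/3}$
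\[
|D\psi|\le1+3h+C\ve_1^{1/2}h^{-2}\le1+4h,\qquad|v-\psi|\le M\ve_1^{1/(2n)} .
\]
Moreover, $v_j\to v$ uniformly there. Proposition~\ref{flat} with $k=1+4h$ gives
\begin{equation}\label{6h}
|Dv_j|\le1+6h\quad\text{in }B_{1/4}\text{ for large }j.
\end{equation}

Suppose that $\sup_{B_{1/8}}|Dv_j|\le1-h$ for infinitely many $j$. Then $|Dv|\le1-h$ in $B_{1/8}$, and \eqref{B1} and \eqref{close} give $\int_{B_{1/8}}(s-g(1-h/2))_+\le C\ve_1^2/h$. This implies (I). We may therefore assume that $\sup_{B_{1/8}}|Dv_j|>1-h$ for all large $j$.

\textbf{Step 2. The length of $Dv_j$ is almost constant.} In $B_{1/4}$ put $W=\min\{1+7h-|Dv_j|,\vt\}$. Then $W\ge h$ and $\inf_{B_{1/8}}W\le8h$. Let $\mathbb M$ be the matrix multiplying $Df$ in the second formula for $J$ in \eqref{bochner}, written for $v_j$, on $\{W<\vt\}$, and let $\mathbb M=I$ elsewhere. By \eqref{bochner}, $\dv(\mathbb MDW)\le0$. On $\{W<\vt\}$ we have $||Dv_j|-1|\le\vt$, so for large $j$ the ellipticity ratio of $\mathbb M$ is at most $C\Lambda$. Lemma~\ref{harnack} gives
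\[
|B_{1/8}\cap\{W>h^{1/2}\}|\le C\exp(-\Lambda^{0.1}/C).
\]
Consequently,
\begin{equation}\label{modulus}
\int_{B_{1/8}}\big||Dv_j|-1\big|\le\ve_2:=\exp(-\Lambda^{0.05}).
\end{equation}

\textbf{Step 3. The gradient $Dv$ is almost constant.} For $0\le t\le1+6h$ we have $|g(t)-t|\preceq|t-1|$. Thus $\int_{B_{1/8}}|A_j(Dv_j)-Dv_j|^2\preceq\ve_2$ for large $j$. Let $w$ be harmonic in $B_{1/8}$ with the boundary values of $v_j$. Testing both systems with $v_j-w$ gives $\int_{B_{1/8}}|Dv_j-Dw|^2\preceq\ve_2$. Hence $\int_{B_{1/8}}||Dw|^2-1|\preceq\ve_2^{1/2}$. Since $\Delta(|Dw|^2-1)=2|D^2w|^2$, we get $\int_{B_{1/16}}|D^2w|^2\preceq\ve_2^{1/2}$.

By Poincar\'e's inequality and \eqref{modulus}, there are matrices $P_j$ with $|P_j|=1$ and $\int_{B_{1/16}}|Dv_j-P_j|^2\preceq\ve_2^{1/2}$. Passing to the limit along a subsequence, we find $P$ with
\[
|P|=1,\qquad\int_{B_{1/16}}|Dv-P|^2\preceq\ve_2^{1/2}.
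\]

\textbf{Step 4. Return to $u$.} Let $d=\Lambda^{-N_1-2}\vt$. If $|\zeta-P|\le d$ and $|\xi-\zeta|\ge d$, then $\cB(\xi,\zeta)\ge cd^2$. This follows from \eqref{ell}, because $\cB(\cdot,\zeta)$ is nondecreasing along rays from $\zeta$. By Step~3 and \eqref{close}, the set $B_{1/16}\cap\{|Du-P|>2d\}$ therefore has measure at most $d$. Outside this set $|\sigma-A(P)|\le16\Lambda d$, and on it $|\sigma-A(P)|\le3+(s-2)_+$. Finally, \eqref{B1}, \eqref{close} and \eqref{6h} give $\int_{B_{1/16}}(s-2)_+\le C\ve_1^2/h$. Adding these bounds proves (II).
\end{proof}

\begin{prop}\label{barrier}
If $\fint_{B_1}(s-1)_+\le\ve_1$, then $\fint_{B_\rho}s\le2$.
\end{prop}

\begin{proof}
Alternative (I) implies $\fint_{B_{1/16}}(s-1)_+\le\ve_1$. Apply Lemma~\ref{alt} on the balls $B_{16^{-i}}$, rescaled at level $1$, for as long as $16^{-i-1}\ge\rho$ and (II) has not occurred. If (II) occurs, Lemma~\ref{nondeg} gives $\fint_{B_\rho}s\le1+1/\Lambda$. Otherwise $\fint_{B_\rho}s\le1+16^n\ve_1$.
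\end{proof}

\subsection{Proofs of Theorems~\ref{riesz} and~\ref{cont}(ii)}

\begin{proof}[Proof of Theorem~\ref{riesz}]
First let $u$ be a weak solution. Fix $\rho\le R$, and let $\lambda>0$ satisfy
\begin{equation}\label{lambda}
\fint_{B_R}s+\sum_{i\ge1,\ 2^{-i}R\ge\rho}\cD(2^{-i}R)\le g(\lambda).
\end{equation}
We claim that $\fint_{B_\rho}s\le g(C\lambda)$.

We begin by selecting the level. Put $y(t)=\log(g(t)/g(\lambda))$, so that $ty'=\kappa\ge\delta$. Then $y\ge\Lambda_0$ for $t\ge t_1:=\lambda e^{\Lambda_0/\delta}$. There is $t_*\in[t_1,e^9t_1]$ with $\kappa(t_*)\le y(t_*)^{10/9}$. Otherwise the function $y^{-1/9}$, which takes values in $(0,1]$, would decrease by more than $1$ on this interval.

Set $\Lambda=y(t_*)^{10/9}$ and rescale $B_R$ at level $t_*$. Then \eqref{level} holds, and the left-hand side of \eqref{lambda} is at most $\exp(-\Lambda^{0.9})$. Let $r_0$ be the largest power of $1/2$ not exceeding $\exp(-\Lambda^{0.8})$. For $r_0\le r\le1$ we have
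\[
\fint_{B_r}s\le r_0^{-n}\exp(-\Lambda^{0.9})\le\ve_1 .
\]
If the rescaled $\rho$ is smaller than $r_0$, we apply Proposition~\ref{barrier} on $B_{r_0}$. This is allowed, because the sum in \eqref{small} is then at most $\exp(-\Lambda^{0.9})+Cr_0^{\alpha/2}\le\ve_1^2$. In both cases, returning to the original variables,
\[
\fint_{B_\rho}s\le2g(t_*)\le g\big(2^{1/\delta}e^{9+\Lambda_0/\delta}\lambda\big).
\]
This proves the claim.

Now let $u$ be a SOLA. The sum in \eqref{lambda} has finitely many terms. So if \eqref{lambda} holds strictly for $u$, it holds for the approximating solutions $u_j$ with $j$ large, and the claim passes to the limit. Since $\sum_{i\ge1}\cD(2^{-i}R)\le C\cI_1^\mu(x_0,R)$, the theorem follows from \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}(ii)]
The statement is local, so by Theorem~\ref{riesz} we may assume that $|Du|\le T$. Then $u$ is a Lipschitz weak solution. Fix $0<\epsilon<T/2$, and choose $\Lambda\ge\max\{\Lambda_0,1/\epsilon\}$ with $\kappa\le\Lambda$ on $[\epsilon,T]$. There is $r>0$, locally independent of the centre, such that \eqref{small} holds for all $\rho$ whenever a ball of radius at most $r$ is rescaled at a level in $[\epsilon,T]$.

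The hypothesis of Lemma~\ref{alt} holds on $B_r$ at level $T$. Alternative (I) says that it holds on the next ball at a level smaller by the factor $1-h/2$. So within a number of steps independent of the centre, either (II) occurs or the level enters $[\epsilon,2\epsilon]$. In the first case, Lemma~\ref{nondeg} shows that the averages of $\sigma$ over all smaller concentric balls differ by at most $2\epsilon g(T)$. In the second, Proposition~\ref{barrier} shows that they have length at most $2g(2\epsilon)$.

Hence the continuous maps $x\mapsto(\sigma)_{B_\rho(x)}$ converge locally uniformly as $\rho\to0$. Thus $\sigma$, and with it $Du=A^{-1}(\sigma)$, is continuous.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{exist}]
We may assume that $g(1)=1$. Constants here may depend on $\mu$ and $\Omega$. Let $\mu_j$ be mollifications of $\mu$, and let $u_j$ minimize $\int_\Omega(aG(|Dw|)-\mu_j\cdot w)$ in $W_0^{1,1+\delta}$. By convexity and monotone convergence,
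\[
\int a\,\sigma_j:(D\psi-Du_j)\ge\int\mu_j\cdot(\psi-u_j)
\]
for every competitor $\psi$ of finite energy. The choice $\psi=0$ gives $f_js_j\in L^1$. The choice $\psi=N\vp$, with $\vp\in C_c^\infty$ and $N\to\pm\infty$, shows that $u_j$ is a weak solution. The choice $\psi=u_j-T_k(u_j)$ gives $\int_{\{|u_j|<k\}}f_js_j\le Ck$.

Summing over dyadic shells, we see that $f_j/(1+|u_j|)$ is bounded in $L^{1+\delta}$. Hence $T_k(u_j)$ is bounded in $W_0^{1,1+\delta}$ for each $k$. By \eqref{young} and Sobolev's inequality, $|\{|u_j|>k\}|\le Ck^{-\gamma}$. So a subsequence converges a.e. to a map $u$ with $T_k(u)\in W_0^{1,1+\delta}$ for all $k$. Extend $u_j$ by zero to a ball and apply Lemma~\ref{tail}. For large $k$ we obtain
\[
\int_{\{f_j>t\}}s_j\le Ck^{-\gamma/n}+Ck/t .
\]
Therefore $(s_j)$ is equi-integrable.

To prove convergence of the gradients we follow \cite{DHM}. Let $\psi$ be a bounded Lipschitz map, $\eta$ a cutoff function, $z_j=u_j-\psi$ and $0<\epsilon\le1$. Test with $\eta T_\epsilon(z_j)$, and drop the nonnegative term $\sigma_j:S\,Du_j$ on $\{|z_j|>\epsilon\}$, as in Lemma~\ref{lin}. With constants depending also on $\psi$ and $\eta$,
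\begin{multline*}
\int_{\{|z_j|\le\epsilon\}}\eta a\,(\sigma_j-A(D\psi)):Dz_j\\
\le C\epsilon+\Big|\int\eta aA(D\psi):D[T_\epsilon(z_j)]\Big|+C\int_{\{|z_j|>\epsilon\}}\frac\epsilon{|z_j|}(1+f_j+s_j).
\end{multline*}
The maps $T_\epsilon(z_j)$ are bounded in $W^{1,1+\delta}$ and have length at most $\epsilon$. So the middle term on the right tends to zero with $\epsilon$, uniformly in $j$. The last integrand is the product of the equi-integrable function $(1+f_j+s_j)/(1+|z_j|)$ and the factor $\epsilon(1+|z_j|^{-1})1_{\{|z_j|>\epsilon\}}\le2$. This factor tends to zero in measure when first $j\to\infty$ and then $\epsilon\to0$.

By strict monotonicity, $Du_j\to D\psi$ in measure on $\{u=\psi,\ \eta=1\}$. By Lipschitz approximation of the Sobolev maps $T_k(u)$, countably many sets of the form $\{u=\psi,\ Du=D\psi,\ \eta=1\}$ cover almost all of $\Omega$. Hence $Du_j\to Du$ in measure, and $A(Du_j)\to A(Du)$ in $L^1$ by Vitali's theorem.
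\end{proof}

\end{document}
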